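\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\X{{\mathcal X}}
\def\Gal{\mathrm{Gal}}
\def\Is{\mathrm{Isog}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{sect}[thm]{}
\newtheorem{rem}[thm]{Remark}

\title[Infinite isogeny classes]
{A simple proof of Zarhin's theorem on isogeny classes over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zarhin proved that an abelian variety over the function field of a complex
curve has an infinite isogeny class exactly when the centralizer of its
monodromy is larger than its endomorphism algebra. We give a short proof in
which the isogenous varieties are told apart by an elementary invariant of
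lattices. The same invariant yields Zarhin's refinement for isogenies of prime
power degree.

2020 Mathematics Subject Classification 14K02 (primary), 14D05 (secondary)
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an abelian variety over a field $K$, and put
$\End^0_K(X)=\End_K(X)\otimes\Q$. We write $\Is(X,K)$ for the set of abelian
varieties over $K$ that are $K$-isogenous to $X$, taken up to $K$-isomorphism.

Tate \cite{Tate} discovered that finiteness properties of this set force $X$ to
have many endomorphisms. For $K$ finitely generated over $\Q$ the set is finite
by a theorem of Faltings \cite{Faltings2}. (See \cite{GR} for bounds on the
isogenies, and \cite{XY,Yap} for recent proofs over number fields.)

Here we are concerned with the field $K=\C(S)$, where $S$ is a smooth
irreducible complex curve. After shrinking $S$, we may extend $X$ to an abelian
scheme $f:\X\to S$. The group $\pi_1(S,s)$ acts on $V=H_1(\X_s,\Q)$, and its
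centralizer $D_f$ contains $B=\End^0_K(X)$. The inclusion can be strict even if
$X$ has no isotrivial part \cite[Sect. 5]{Faltings0}. The main theorem of
Zarhin's paper \cite[Th. 4.1]{Zarhin} is the following criterion.

\smallskip
{\sl The isogeny class $\Is(X,K)$ is finite precisely when $D_f=\End^0_K(X)$.}
\smallskip

The harder half is the construction of infinitely many varieties when
$D_f\ne B$. The only earlier proof known to us is Zarhin's. It chooses a prime
$\ell$ at which $D_f$ splits and invokes Deligne's theorem that $B$ contains the
center of $D_f$. A case analysis of semisimple subalgebras of matrix algebras
then provides a monodromy-stable subspace of $V\otimes\Q_\ell$ that is not the
image of any element of $B\otimes\Q_\ell$. Finally, Tate's compactness argument
is applied to this subspace \cite[Sect. 8]{Zarhin}.

Our proof of the criterion needs none of these steps. Choose a left $B$-linear
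projection $\rho:\End_\Q(V)\to B$. The expression $a^{-1}\rho(a)$ does not
change when $a$ is replaced by $ba$ with $b\in B^*$. As a result, its
denominator is bounded in terms of the isomorphism class of the abelian variety
with homology lattice $aH_1(\X_s,\Z)$. If $0\ne x\in D_f$ and $\rho(x)=0$, then
at $a=1+x/n$ the expression equals $(1+x/n)^{-1}$. These matrices are distinct
and tend to $1$, so their denominators are unbounded.

We also simplify the passage from lattices to abelian varieties. In
\cite[Sect. 6]{Zarhin} it rests on Grothendieck's theorem on homomorphisms of
abelian schemes and on the algebraicity of polarized families of Hodge
structures. We use only quotients of $X$ by finite subgroups.

Section \ref{monod} fixes the notation and recalls the facts about $B$ and
$D_f$ that we use. The theorems are stated in Section \ref{mr} and translated
into the language of lattices in Section \ref{lat}. Their proofs occupy
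Sections \ref{fin} and \ref{inf}.

{\bf Acknowledgements}. The theorems of Section \ref{mr} are due to Zarhin,
although no result of \cite{Zarhin} is used in our proofs. The short
Jordan--Zassenhaus argument of Section \ref{fin} is the one given in
\cite[Sect. 7]{Zarhin}. The lattices in the proof of Theorem \ref{ell} come from
\cite[Prop. 1]{Tate}, as they do in \cite{Zarhin}. Lemma \ref{dict} is a form of
the standard dictionary between isogenies and lattices. The elements $n+x$ are
familiar from the classical proof that $F^*/k^*$ is infinite for every proper
extension $F$ of an infinite field $k$. Linear algebra over $\End^0_K(X)$ is
applied to endomorphisms of a special fiber, for other purposes, in
\cite{XY,Yap}. We have not met the invariant of Lemma \ref{inv} elsewhere.

\section{Abelian schemes and monodromy}
\label{monod}

From now on $S$ is a smooth irreducible curve over $\C$, affine or projective,
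$K=\C(S)$, and $\bar K$ is an algebraic closure of $K$. We fix a polarized
abelian scheme $f:\X\to S$ of relative dimension $d>0$, with generic fiber $X$,
and a point $s\in S(\C)$. Put
\[H=H_1(\X_s,\Z),\qquad V=H\otimes\Q,\]
and let $\Gamma\subset\Aut(H)$ be the image of $\pi_1(S,s)$. The torsion
subgroup of $\X_s(\C)$ is $V/H$. Since $\X$ is the N\'eron model of $X$
\cite[Sect. 1.2, Prop. 8]{Neron}, we have $\End_K(X)=\End_S(\X)$. This ring
therefore acts on $H$, and the action commutes with $\Gamma$.

\begin{sect} {\bf Torsion points}.
\label{tors}
Choose a place of $\bar K$ above $s$. Reduction at this place is a homomorphism
$X(\bar K)\to\X_s(\C)$ of $\End_K(X)$-modules. It is bijective on $n$-torsion
for every $n$, because $\X[n]$ is finite \'etale over $S$. We use it to identify
\[X(\bar K)_{\mathrm{tors}}=V/H.\]
A point of $X[n](\bar K)$ and its reduction lie on the same irreducible
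component of the smooth curve $\X[n]$. These components correspond to the
$\Gal(\bar K/K)$-orbits in the geometric generic fiber. They are also the
connected components for the complex topology, so they correspond to the
$\Gamma$-orbits in the fiber over $s$. Thus the two groups have the same orbits
on $V/H$. In particular, {\sl the finite subgroups of $X$ defined over $K$ are
the finite $\Gamma$-stable subgroups of $V/H$}.
\end{sect}

\begin{sect} {\bf Endomorphisms}.
\label{endo}
An endomorphism of $X$ that kills $H$ kills all torsion points and hence is
zero. So we have inclusions
\[B:=\End^0_K(X)\ \subset\ D_f:=\End_\Gamma(V)\ \subset\ \End_\Q(V).\]
We shall use the following classical results.
\begin{itemize}
\item[(a)] (Poincar\'e) The $\Q$-algebra $B$ is semisimple
\cite[Sect. 12]{Milne}.
\item[(b)] (Deligne) The $\Gamma$-module $V$ is semisimple
\cite[Th. 4.2.6]{Deligne}.
\item[(c)] (Deligne) The center of $D_f$ is contained in $B$
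\cite[Sect. 4.4.7]{Deligne}.
\end{itemize}
Fact (b) enters only in Theorem \ref{finite}, and fact (c) only in the
supplementary Theorem \ref{ell}.
\end{sect}

\section{Main results}
\label{mr}

We keep the notation and assumptions of Section \ref{monod}.

\begin{thm}[{\cite[Th. 4.1]{Zarhin}}]
\label{main}
The set $\Is(X,K)$ is infinite if and only if $D_f\ne B$.
\end{thm}

We treat the two implications separately.

\begin{thm}
\label{finite}
If $D_f=B$ then $\Is(X,K)$ is finite.
\end{thm}

\begin{thm}
\label{infinite}
If $D_f\ne B$ then $\Is(X,K)$ is infinite.
\end{thm}

Our method also gives Zarhin's more precise form of Theorem \ref{infinite}. Its
hypothesis on $\ell$ holds for all but finitely many primes, since $D_f$ is
semisimple.

\begin{thm}[{\cite[Th. 4.3]{Zarhin}}]
\label{ell}
Assume that $D_f\ne B$, and let $\ell$ be a prime for which
$D_f\otimes\Q_\ell$ is a product of matrix algebras over fields. Then there are
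an integer $d_0$ with $0<d_0<2d$ and abelian varieties $Z(1),Z(2),\dots$ over
$K$ such that:
\begin{itemize}
\item[(i)] each $Z(m)$ admits a $K$-isogeny to $X$ of degree
$\ell^{(2d-d_0)m}$;
\item[(ii)] each $K$-isomorphism class contains $Z(m)$ for at most finitely
many $m$.
\end{itemize}
\end{thm}

Theorem \ref{finite} is proved in Section \ref{fin}, and Theorems
\ref{infinite} and \ref{ell} in Section \ref{inf}.

\section{Isogeny classes and lattices}
\label{lat}

A {\sl lattice} is a finitely generated subgroup of $V$ that spans $V$ over
$\Q$. We call it {\sl stable} if it is preserved by $\Gamma$.

\begin{lem}
\label{dict}
One can attach to every stable lattice $L$ an abelian variety $X_L$ over $K$ in
such a way that:
\begin{itemize}
\item[(i)] the classes of the $X_L$ are exactly the elements of $\Is(X,K)$;
\item[(ii)] $X_L\cong X_M$ over $K$ if and only if $M=bL$ for some $b\in B^*$;
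\item[(iii)] if $L\subset H$, there is a $K$-isogeny $X_L\to X$ of degree
$[H:L]$.
\end{itemize}
\end{lem}

\begin{proof}
Consider first stable lattices that contain $H$. For such an $L$, let
$q_L:X\to X_L$ be the quotient by the finite subgroup $L/H$. By
Sect.~\ref{tors}, these subgroups are exactly the kernels of the $K$-isogenies
with source $X$. This gives (i).

Every element of $\Hom_K(X_L,X_M)\otimes\Q$ can be written uniquely as
$q_Mbq_L^{-1}$ with $b\in B$. Write $b=u/n$ with $u\in\End_K(X)$ and $n\ge1$.
Then $q_Mbq_L^{-1}$ is a homomorphism if and only if $q_Mu$ factors through
$nq_L$. This means that $u$ maps $\ker(nq_L)=n^{-1}L/H$ into $\ker(q_M)=M/H$,
i.e., that $bL\subset M$. Applying this to $b$ and to $b^{-1}$, we obtain (ii).

For any other stable lattice $L$, choose an integer $k\ge1$ with $kH\subset L$
and put $X_L=X_{k^{-1}L}$. Assertions (i) and (ii) remain true, because
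$\Q^*\subset B^*$. If $L\subset H$, then $k^{-1}L/H$ is contained in
$X[k]=k^{-1}H/H$ with index $[H:L]$. So multiplication by $k$ factors as
$X\to X_L\to X$, and the second map has degree $[H:L]$.
\end{proof}

\section{Finite isogeny classes}
\label{fin}

The Jordan--Zassenhaus theorem \cite[Th. 26.4]{Reiner} states that an order in
a finite-dimensional semisimple $\Q$-algebra has, up to isomorphism, only
finitely many modules that are free over $\Z$ of a given finite rank.

\begin{proof}[Proof of Theorem \ref{finite}]
Let $R\subset\End(H)$ be the subring generated by $\Gamma$. It is an order in
$R\otimes\Q$. This algebra is semisimple, since by \ref{endo}(b) it has the
faithful semisimple module $V$. Hence the stable lattices fall into finitely
many isomorphism classes of $R$-modules. An isomorphism of $R$-modules $L\to M$
extends to an element of $D_f^*=B^*$, and then $X_L\cong X_M$ by Lemma
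\ref{dict}(ii). Lemma \ref{dict}(i) finishes the proof.
\end{proof}

\section{Infinite isogeny classes}
\label{inf}

Since $B$ is semisimple, it is a direct summand of the left $B$-module
$\End_\Q(V)$. Fix a projection $\rho:\End_\Q(V)\to B$ of left $B$-modules, so
that
\[\rho(1)=1,\qquad \rho(bu)=b\rho(u)\quad\text{for } b\in B,\ u\in\End_\Q(V).\]
For lattices $L$ and $M$ we view $\Hom(L,M)$ as
$\{u\in\End_\Q(V)\mid uL\subset M\}$. Let $I(L)$ be the additive subgroup of
$\End_\Q(V)$ generated by the products
\[v\,\rho(u),\qquad u\in\Hom(H,L),\quad v\in\Hom(L,H).\]
Both remaining theorems come from the next lemma.

\begin{lem}
\label{inv}
For a stable lattice $L$, the group $I(L)$ is finitely generated. As a subgroup
of $\End_\Q(V)$, it depends only on the $K$-isomorphism class of $X_L$.
\end{lem}

\begin{proof}
The product $v\rho(u)$ is additive in $u$ and in $v$, and both range over
finitely generated groups. This proves the first claim. If $X_M\cong X_L$, then
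$M=bL$ with $b\in B^*$, by Lemma \ref{dict}(ii). Hence
$\Hom(H,M)=b\,\Hom(H,L)$ and $\Hom(M,H)=\Hom(L,H)\,b^{-1}$. The identity
$(vb^{-1})\rho(bu)=v\rho(u)$ now shows that $I(M)=I(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Take $y\in D_f\setminus B$ and put $x=y-\rho(y)$. Then $x\in D_f$, $x\ne0$ and
$\rho(x)=0$. For all large integers $n$ the element $a_n=1+x/n$ of $D_f$ is
invertible, so $a_nH$ is a stable lattice. We have $\rho(a_n)=1$. Taking
$u=a_n$ and $v=a_n^{-1}$, we find that
\[a_n^{-1}\in I(a_nH).\]
The elements $a_n^{-1}$ are pairwise distinct and tend to $1$ in
$\End_\Q(V)\otimes\R$. The matrices in a finitely generated subgroup of
$\End_\Q(V)$ have a common denominator, so such a subgroup contains only
finitely many of the $a_n^{-1}$. By Lemma \ref{inv}, each isomorphism class
contains $X_{a_nH}$ for at most finitely many $n$. Hence $\Is(X,K)$ is infinite.
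\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{ell}]
A subscript $\ell$ will denote the tensor product with $\Z_\ell$ over $\Z$. Put
$D=D_f$ and extend $\rho$ by linearity to a map
$\End_{\Q_\ell}(V_\ell)\to B_\ell$.

A matrix algebra over a field is spanned over its center by the idempotents
$E_{ii}$ and $E_{ii}+E_{ij}$ ($i\ne j$), where the $E_{ij}$ are the matrix
units. By \ref{endo}(c), the proper subalgebra $B_\ell$ of $D_\ell$ contains the
center of $D_\ell$. So some idempotent $e\in D_\ell$ lies outside $B_\ell$, and
\[0\ne e-\rho(e)=e\,\rho(1-e)-(1-e)\,\rho(e).\]
After exchanging $e$ and $1-e$ if necessary, we have
\[w:=(1-e)\,\rho(e)\ne0.\]

Let $d_0$ be the rank of $e$. Then $0<d_0<2d$, because $e\ne0,1$. The module
$T=eV_\ell\cap H_\ell$ is $\Gamma$-stable and is a direct summand of rank $d_0$
of the $\Z_\ell$-module $H_\ell$. Put
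\[M_m=H\cap(T+\ell^mH_\ell),\qquad Z(m)=X_{M_m}.\]
Since $H/\ell^mH=H_\ell/\ell^mH_\ell$, the stable lattice $M_m$ has index
$\ell^{(2d-d_0)m}$ in $H$, and $(M_m)_\ell=T+\ell^mH_\ell$. Lemma
\ref{dict}(iii) gives (i).

Choose an integer $c\ge0$ with $\ell^ceH_\ell\subset H_\ell$. The map
$u=\ell^ce$ sends $H_\ell$ into $T$, so $u\in\Hom(H,M_m)_\ell$. The map
$v=\ell^{c-m}(1-e)$ kills $T$ and sends $\ell^mH_\ell$ into $H_\ell$, so
$v\in\Hom(M_m,H)_\ell$. By bilinearity,
\[\ell^{2c-m}w=v\,\rho(u)\in I(M_m)_\ell.\]
Since $w\ne0$, a finitely generated $\Z_\ell$-submodule of
$\End_{\Q_\ell}(V_\ell)$ contains $\ell^{2c-m}w$ for at most finitely many
$m\ge1$. Now (ii) follows from Lemma \ref{inv}.
\end{proof}

\begin{rem}
Both proofs give lower bounds for the degrees of isogenies. Suppose that there
is a $K$-isogeny $X\to X_L$ of degree $N$. Its kernel is $M/H$ for a stable
lattice $M$ with $H\subset M\subset N^{-1}H$ and $X_M\cong X_L$. Hence
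\[N\cdot I(L)=N\cdot I(M)\subset I(H).\]
Note also that $1\in I(H)$. For $L=a_nH$ it follows that $N(a_n^{-1}-1)$ is a
non-zero element of the discrete group $I(H)$. Its norm is $O(N/n)$, so
$N\ge\varepsilon n$. For $L=M_m$ we get $N\ell^{2c-m}w\in I(H)_\ell$, so
$N\ge\varepsilon\ell^m$. In both cases $\varepsilon>0$ does not depend on $n$,
$m$ or the isogeny.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Neron} S. Bosch, W. L\"utkebohmert, M. Raynaud, N\'eron models
(Springer-Verlag, Berlin, 1990).

\bibitem{Deligne} P. Deligne, Th\'eorie de Hodge. II, Publ. Math. IHES 40
(1971) 5--57.

\bibitem{Faltings0} G. Faltings, Arakelov's theorem for abelian varieties,
Invent. Math. 73 (1983) 337--347.

\bibitem{Faltings2} G. Faltings, `Complements to Mordell', Chapter VI in:
G. Faltings, G. W\"ustholz et al., Rational points, third edition (Vieweg,
Braunschweig, 1992).

\bibitem{GR} \'E. Gaudron, G. R\'emond, Nouveaux th\'eor\`emes d'isog\'enie,
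M\'em. Soc. Math. France 176 (2023).

\bibitem{Milne} J. S. Milne, `Abelian varieties', Arithmetic geometry (eds
G. Cornell and J. H. Silverman; Springer-Verlag, New York, 1986), pp. 103--150.

\bibitem{Reiner} I. Reiner, Maximal orders (Academic Press, London, 1975).

\bibitem{Tate} J. Tate, Endomorphisms of abelian varieties over finite fields,
Invent. Math. 2 (1966) 134--144.

\bibitem{XY} J. Xie, Z. Yang, Faltings' isogeny theorem via equidistribution,
preprint, 2026, arXiv:2609.10302.

\bibitem{Yap} J. W. Yap, Finiteness of an isogeny class via equidistribution,
preprint, 2026, arXiv:2609.13735.

\bibitem{Zarhin} Yu. G. Zarhin, Isogeny classes of abelian varieties over
function fields, Proc. London Math. Soc. (3) 96 (2008) 312--334. Numbering
follows arXiv:math/0504523.

\end{thebibliography}
\end{document}
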